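\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qu}[thm]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{The Lee--Yang Theorem in Non-Integral Spin Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The $O(n)$ ferromagnet is defined for every real $n\geq1$ by giving the
weight $n$ to the closed loops in its power series expansion. We prove the
Lee--Yang theorem for this model, with spins of fixed length or of
$|\phi|^4$ type and at all temperatures, whenever $n$ is at least the
treewidth of the interaction graph. The proof rests on an exact
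determination of the real dimensions in which the heat semigroup preserves
the absence of zeros in a tube over a product of light cones.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a finite graph with vertex set $V$, and attach a number
$J_{jl}\geq0$ to each edge. For a positive integer $n$, the partition
function of the $O(n)$ ferromagnet on $G$ is
\[
Z(h)=\int_{(S^{n-1})^V}\exp\Big(\sum_{\{j,l\}}J_{jl}\,\phi_j\cdot\phi_l
+\sum_jh_js_j\Big)\prod_jd\phi_j ,
\]
where $s_j$ is the first coordinate of the spin $\phi_j$ and $d\phi_j$ is
the invariant probability measure. The Taylor coefficients of $Z$ are
rational functions of $n$, and they define an entire function of $J$ and
$h$ for every real $n\geq1$. The model is said to have the \emph{Lee--Yang
property} if $Z(h)\neq0$ whenever all the $h_j$ have positive real part.

The problem considered here is whether this property survives when $n$ is
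not an integer. There is then no sphere to integrate over, and the
continued average need not be positive on squares. We prove that the
Lee--Yang property holds for all real
\[
n\geq\max(1,\operatorname{tw}(G)),
\]
where $\operatorname{tw}(G)$ is the treewidth of $G$ (Theorem
\ref{thm:main}). Thus it holds for all real $n\geq1$ on chains and trees,
for all real $n\geq2$ on cycles and other series-parallel graphs, and for
all real $n\geq w$ on strips of width $w$ in the square lattice. There is
no restriction on the number of vertices or on the size of the couplings.
The spins may be replaced by $|\phi|^4$ fields, and one may add
ferromagnetic couplings $s_js_l$ between arbitrary pairs of vertices.

The argument uses three objects:
\begin{enumerate}
\item[(i)] the Laplacian $\Delta_v$ of a spin $v$ in real dimension $n$,
which acts on polynomials in the inner products and first coordinates of
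the spins;
\item[(ii)] the class of those polynomials which have no zeros in a tube
over a product of light cones, the dimension of the cones being large and
unrelated to $n$;
\item[(iii)] the quadratic form which describes such a polynomial at a
multiple zero on the edge of the tube.
\end{enumerate}
The semigroup $e^{\tau\Delta_v}$ can only leave the class (ii) through a
multiple zero, and an inequality for the Lorentzian trace of the form
(iii) prevents this. The outcome is sharp: the semigroup preserves the
class, for spins $v$ with at most $w$ neighbours, if and only if $n\geq w$
(Theorem \ref{thm:heat} and Proposition \ref{prop:sharp}).

We do not settle the problem for non-integral $n$ below the treewidth. In
particular the lattices $\mathbb Z^D$ with $D\geq2$ are not covered. By the
sharpness just mentioned, these cases would require a different class of
polynomials.

For $n=1$ the theorem is due to Lee and Yang \cite{LY}, with extensions to
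other single-spin distributions by Simon and Griffiths \cite{SG} and by
Newman \cite{N1}. The cases $n=2,3$ go back to Asano \cite{A}, Suzuki and
Fisher \cite{SF}, and Dunlop and Newman \cite{DN}. Lieb and Sokal
\cite{LS} gave a general treatment by differential operators, and the
tube in (ii) is the region of their multicomponent theory. Kozitsky
\cite{Ko} treats chains with an even number of components. All these
results concern integral $n$, and we do not know an earlier proof of the
non-integral cases listed above. The continuation in $n$ is standard in
statistical physics; see \cite{BR} for its algebraic meaning, and
\cite{Ku,JRS} for the dependence of the Yang--Lee edge on $n$. Integrating
out vertices one at a time, with a real dimension bounded below by their
degrees, is an idea which occurs in the work of Scott and Sokal \cite{SS}
and Salazar \cite{Sa} on positivity questions for spanning-tree
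polynomials. Our use of a heat flow to control real zeros follows de
Bruijn \cite{dB}, and the perturbation to simple zeros follows Nuij
\cite{Nu}.

\section{The heat semigroup in real dimension}
\subsection{Laplacians and averages}
Throughout, $n\geq1$ is real and $I$ is a finite set. Let $P$ be the real
polynomial ring in variables $s_j$ and $g_{jl}=g_{lj}$ with $j,l\in I$,
graded by $\deg s_j=1$ and $\deg g_{jl}=2$. For an integer $d\geq|I|$, the
substitution
\[
g_{jl}=\psi_j\cdot\psi_l=\sum_{a=1}^d\psi_{ja}\psi_{la}
\]
identifies $P$ with a ring of polynomial functions of vectors
$\phi_j=(s_j,\psi_j)\in\C\times\C^d$. Accordingly we write
$\phi_j\cdot\phi_l=s_js_l+g_{jl}$. The notation $|\phi|^2$ stands for the
bilinear expression $\phi\cdot\phi$.

Put $D_{vj}=\partial/\partial g_{vj}$ for $j\neq v$, and
$D_{vv}=2\,\partial/\partial g_{vv}$. With
$\partial_{va}=\partial/\partial\psi_{va}$, the chain rule gives, on $P$,
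\begin{equation}\label{eq:chain}
\partial_{va}=\sum_j\psi_{ja}D_{vj},\qquad
\partial_{va}^2=\sum_{j,l}\psi_{ja}\psi_{la}D_{vj}D_{vl}+D_{vv}.
\end{equation}
We define
\begin{equation}\label{eq:lap}
T_v=\sum_{j,l}g_{jl}D_{vj}D_{vl}+(n-1)D_{vv},\qquad
\Delta_v=\frac{\partial^2}{\partial s_v^2}+T_v .
\end{equation}
If $n=d+1$ then $\Delta_v$ is the ordinary Laplacian in $\phi_v$. An
identity in $P$ with coefficients rational in $n$ may therefore be checked
for large integers $n$. We refer to this as \emph{continuation}.

Let $\epsilon_v:P\to P$ be the substitution $\phi_v=0$, which sets $s_v$
and all $g_{vj}$ equal to zero. Let $\nu$ be a nonzero positive measure on
$[0,\infty)$ with finite moments $\nu_m=\int t^m\,d\nu(t)$. We put
\begin{equation}\label{eq:av}
A_v^\nu=\sum_{m\geq0}\frac{\nu_m}{4^m\,m!\,(n/2)_m}\,\epsilon_v\Delta_v^m ,
\end{equation}
where $(a)_m=a(a+1)\cdots(a+m-1)$. The sum is finite on each polynomial.
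For integral $n$ this is Pizzetti's formula for integration over
$\phi_v\in\R^n$, with respect to the rotation invariant measure under which
$|\phi_v|^2$ has distribution $\nu$.

By a \emph{monomial} we mean a monomial in the $s_j$ and the
$\phi_j\cdot\phi_l$. The monomials form a basis of $P$.

\begin{lem}\label{lem:av}
\begin{enumerate}
\item[(i)] Averages over different spins commute.
\item[(ii)] $A_v^\nu(|\phi_v|^2F)=A_v^{t\nu}F$.
\item[(iii)] If $d\nu=t^{n/2-1}e^{-t/4\tau}dt$ with $\tau>0$, then
$A_v^\nu$ is a positive multiple of $\epsilon_ve^{\tau\Delta_v}$.
\item[(iv)] If $M$ is a monomial of degree $m_j$ in $\phi_j$, then
\[
\Big(\prod_{j\in I}A_j^{\nu_j}\Big)M=c(M)\prod_{j\in I}\int t^{m_j/2}d\nu_j(t),
\]
where $c(M)$ does not depend on the measures and $0\leq c(M)\leq1$.
\end{enumerate}
\end{lem}
\begin{proof}
Statements (i) and (ii) follow by continuation. In (iii) we have
$\nu_m=\nu_0(4\tau)^m(n/2)_m$.

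For (iv), only the term $m=m_v/2$ of \eqref{eq:av} can contribute, and
$A_v$ preserves the degrees in the other spins. So we may assume that all
$m_j$ are even and all $\nu_j=\delta_1$. By (ii) we may remove the factors
$|\phi_v|^2$ from $M$. The remaining dependence on $\phi_v$ is a product of
$2m$ linear forms. The usual formula for its spherical mean holds by
continuation. It expresses $A_vM$ as $1/(2^m(n/2)_m)$ times a sum of
$(2m-1)!!$ monomials, one for each pairing of the linear forms. Since
$(2m-1)!!\leq2^m(n/2)_m$ for $n\geq1$, induction on $|I|$ finishes the
proof.
\end{proof}

\subsection{Stable polynomials}
From now on we fix an integer $d>|I|$, and put
\[
\Omega=\{(s_j,\psi_j)_{j\in I}\in(\C\times\C^d)^I:\
\re s_j>\|\im\psi_j\|\text{ for all }j\},
\]
with $\|\cdot\|$ the Euclidean norm.

\begin{dfn}
A polynomial $F\in P$ is \emph{stable} if the degrees of its homogeneous
components all have the same parity, and if either $F=0$ or $F$ has no zero
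in $\Omega$. An index $j\neq v$ is a \emph{neighbour} of $v$ in $F$ if $F$
involves the variable $g_{vj}$.
\end{dfn}

Let $q(\xi)=\xi_0^2-\xi_1^2-\dots-\xi_d^2$, and let $L\subset\R^{1+d}$ be
the open cone defined by $q>0$, $\xi_0>0$. The change of variables
\begin{equation}\label{eq:rot}
x_j=(x_{j0},x_{j1},\dots,x_{jd})=(\ii s_j,\psi_j)
\end{equation}
carries $\Omega$ onto the tube $E+\ii\Gamma$, where $E=(\R^{1+d})^I$ and
$\Gamma=L^I$. It turns $|\phi_j|^2$ into $-q(x_j)$.

\begin{lem}\label{lem:easy}
\begin{enumerate}
\item[(i)] Stability is preserved by products, by $\epsilon_v$, and by
limits of bounded degree.
\item[(ii)] For $a\geq0$ and $c_j\geq0$, the polynomials
$a+|\sum_jc_j\phi_j|^2$, $1+as_js_l$ and $s_j+s_l$ are stable.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from Hurwitz's theorem; for $\epsilon_v$, let
$\phi_v=(\delta,0)$ and $\delta\downarrow0$. In (ii) the last two cases are
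clear, since $\re s_j>0$ on $\Omega$. In the first we may assume $c\neq0$,
so that $\sum c_jx_j=\xi+\ii\zeta$ with $\xi$ real and $\zeta\in L$. If
$q(\xi+\ii\zeta)$ is real, then $\xi$ is $q$-orthogonal to $\zeta$. In that
case $q(\xi)\leq0$, and $-q(\xi+\ii\zeta)=q(\zeta)-q(\xi)>0$.
\end{proof}

\subsection{Multiple zeros}
A real homogeneous polynomial $f$ is \emph{hyperbolic} with respect to a
real vector $e$ if $f(e)\neq0$ and $\sigma\mapsto f(X+\sigma e)$ has only
real zeros for each real $X$. It is \emph{strictly hyperbolic} if these
zeros are simple for $X\notin\R e$. This is an open condition on $f$. The
\emph{cone} of $f$ is the connected component of $\{f\neq0\}$ containing
$e$. We use the following classical facts.
\begin{enumerate}
\item[(H1)] (\cite{G}.) The cone of $f$ is convex, and $f$ is hyperbolic
with respect to each of its points. If $\deg f\geq2$, then $\partial_ef$ is
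hyperbolic and its cone contains that of $f$.
\item[(H2)] (\cite[Section 3]{ABG}.) Suppose that
$\sigma\mapsto f(X+\sigma e)$ has a zero of multiplicity $\mu$ at $0$. Then
$f(X+Y)=H(Y)+O(\|Y\|^{\mu+1})$, where $H$ is homogeneous of degree $\mu$
and hyperbolic with respect to $e$. The cone of $H$ contains that of $f$.
\end{enumerate}
A hyperbolic quadratic form $B$ with $B(e)>0$ has exactly one positive
eigenvalue.

Let $f\neq0$ be a real polynomial of degree $m$ on $E$, and let
$\hat f(x,y)=y^mf(x/y)$. We regard $E$ as the hyperplane $y=0$ of
$E\times\R$.

\begin{lem}\label{lem:hom}
The polynomial $f$ has no zero in $E+\ii\Gamma$ if and only if $\hat f$ is
hyperbolic with respect to every $e\in\Gamma$.
\end{lem}
\begin{proof}
Suppose $f$ has no zero in the tube. By Hurwitz's theorem the same is true
of $\hat f(x,0)=\lim_{y\downarrow0}y^mf(x/y)$. Evaluation at $\ii e$ gives
$\hat f(e)\neq0$. As $f$ is real, it has no zero in $E-\ii\Gamma$ either.
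Hence $\sigma\mapsto\hat f(x+\sigma e,y)$ has only real zeros for real $x$
and real $y\neq0$, and by continuity for $y=0$. The converse follows from
$f(x+\ii e)=\hat f((x,1)+\ii e)$.
\end{proof}

\begin{lem}\label{lem:lag}
Let $p_t(\sigma)$ be real polynomials of fixed degree which depend smoothly
on $t$ and have only real zeros for $t$ in an interval $(t_1,t_0]$. If
$p_{t_0}$ has a zero of multiplicity $\mu\geq2$ at $\sigma_0$, then
\[
\partial_\sigma^{\mu}p\cdot\partial_t\partial_\sigma^{\mu-2}p\geq0
\qquad\text{at }(t_0,\sigma_0).
\]
\end{lem}
\begin{proof}
Let $u=\partial_\sigma^{\mu-2}p$. It has only real zeros, so it satisfies
Laguerre's inequality $(\partial_\sigma u)^2\geq u\,\partial_\sigma^2u$.
Take $\sigma=\sigma_0$ and $t=t_0-\delta$. The left side is $O(\delta^2)$
and the right side is
$-\delta\,(\partial_tu\,\partial_\sigma^2u)(t_0,\sigma_0)+O(\delta^2)$.
\end{proof}

For $t>0$ the operator $e^{-t\partial_\sigma^2}$ is a limit of products of
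operators $1\pm c\,\partial_\sigma$ with $c$ real. Hence it preserves the
reality of zeros, and by Lemma \ref{lem:lag} it makes all of them simple.

The next inequality is the source of the bound on $n$.

\begin{lem}\label{lem:trace}
Let $r\geq0$, and consider a real quadratic form
\[
\sum_{a,a'=0}^rb_{aa'}\xi_a\xi_{a'}-\beta\zeta^2 ,\qquad b_{aa'}=b_{a'a},
\]
with exactly one positive eigenvalue. Suppose it is positive at all nonzero
points with $\xi_0\geq(\xi_1^2+\dots+\xi_r^2+\zeta^2)^{1/2}$. Then
\[
b_{00}-\sum_{a=1}^rb_{aa}\ \geq\ \beta\ \geq\ 0 .
\]
\end{lem}
\begin{proof}
The hypotheses and the left side are invariant under Lorentz
transformations of $\xi$ which preserve the forward cone. On the closed
cone, $\sum b_{aa'}\xi_a\xi_{a'}$ is bounded below by a positive multiple
of $\|\xi\|^2$. So it has a minimum on the hyperboloid
$\xi_0=(1+\xi_1^2+\dots+\xi_r^2)^{1/2}$, and we may assume that the minimum
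is at $(1,0,\dots,0)$. Then $b_{00}>0$ and $b_{0a}=0$ for $a\geq1$. As
there is only one positive eigenvalue, $\beta\geq0$ and $b_{aa}\leq0$ for
$a\geq1$. Evaluation at $\xi=(1,0,\dots,0)$, $\zeta=1$ gives
$b_{00}>\beta$.
\end{proof}

\subsection{Preservation of stability}
\begin{thm}\label{thm:heat}
Let $F\in P$ be stable, and suppose that $v$ has at most $w$ neighbours in
$F$. If $n\geq w$, then $e^{\tau\Delta_v}F$ is stable for all $\tau\geq0$.
\end{thm}
\begin{proof}
We may assume that $F$ has degree $m\geq2$. The parity condition is clearly
preserved. Let $S$ consist of $v$ and its neighbours, so that
$|S|\leq w+1$.

Let $f$ be the polynomial $\ii^mF$, written in the variables
\eqref{eq:rot}. It is real, by the parity condition, and
$\Delta_v=-\partial_{v0}^2+T_v$, where
$\partial_{v0}=\partial/\partial x_{v0}$. Let $\mathcal F$ be the space of
real forms of degree $m$ on $E\times\R$ which are polynomials in $y$, the
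$x_{j0}$ and the $g_{jl}$, and which do not involve $g_{vj}$ for
$j\notin S$. It contains $\hat f$ and is preserved by $y^2T_v$.

Let $e\in\Gamma$ be the vector with all $x_{j0}=1$ and all other
coordinates zero. It suffices to show that
\begin{equation}\label{eq:goal}
\exp\big(-\tau y^2(\partial_{v0}^2-T_v)\big)\hat f
\end{equation}
is hyperbolic with respect to $e$. Indeed, this form is the homogenization
of $\ii^me^{\tau\Delta_v}F$. It agrees with $\hat f$ on $y=0$, so it has no
zero on $\Gamma$. Its cone then contains $\Gamma$, and (H1) and Lemma
\ref{lem:hom} give the theorem.

\emph{Step 1: a perturbed flow.}
Fix $\eta>0$. For $\xi\in\R^{1+d}$, let $\xi^{(v)}\in E$ have component
$\xi$ at $v$ and zero elsewhere, and put
$\iota(\xi)=\xi^{(v)}+\eta\xi_0e$. Then
$\iota(\overline L\setminus\{0\})\subset\Gamma$. Let $\varrho$ be the
squared Euclidean distance to the line $\R e$ in $E\times\R$. For
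$\varepsilon>0$ and $t\geq0$ put
\[
f_0=e^{-\varepsilon\varrho\,\partial_e^2}\hat f,\qquad
\Lambda=(\partial_{v0}+\eta\partial_e)^2+\eta\,\partial_e^2-T_v,\qquad
f_t=e^{-ty^2\Lambda}f_0 .
\]
These forms belong to $\mathcal F$, because the only variables $g_{jl}$
which occur in $\varrho$ are those with $j=l$. Since
$\partial_e\varrho=0$, the observation after Lemma \ref{lem:lag} shows that
$f_0$ is strictly hyperbolic.

The segments joining $e$ to the points $\iota(\xi)$ with
$\xi\in\overline L$, $\|\xi\|=1$, fill a compact subset of $\Gamma$. Take
$\varepsilon$ so small that $f_0$ has no zero on this set. Note that
$f_t=f_0$ on $y=0$. Hence the cone of $f_t$ contains
$\iota(\overline L\setminus\{0\})$ whenever $f_t$ is hyperbolic.

We claim that $f_t$ is strictly hyperbolic for all $t\geq0$. Letting first
$\varepsilon$ and then $\eta$ tend to zero, this gives the hyperbolicity of
\eqref{eq:goal}.

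\emph{Step 2: the first multiple zero.}
If the claim is false, it fails at a first time $t_0>0$. The form $f_{t_0}$
is hyperbolic, and there is a real point $X=(x,y)\notin\R e$ such that
$\sigma\mapsto f_{t_0}(X+\sigma e)$ has a zero of some multiplicity
$\mu\geq2$ at $0$. We have $y\neq0$, since $f_{t_0}=f_0$ on $y=0$.

Put $u=\partial_e^{\mu-2}f_{t_0}$. By (H2) and (H1),
\[
u(X+Y)=B(Y)+O(\|Y\|^3),
\]
where $B$ is a hyperbolic quadratic form whose cone contains $e$ and
$\iota(\overline L\setminus\{0\})$. Changing the sign of $f$ if necessary,
we assume $B(e)>0$. The operator $\Lambda$ commutes with $\partial_e$, so
Lemma \ref{lem:lag} gives
\begin{equation}\label{eq:neg}
(\Lambda u)(X)\leq0 .
\end{equation}

\emph{Step 3: the value of $\Lambda u$.}
Let $r$ be the dimension of the span of the real vectors $\psi_j$,
$j\in S$, at the point $X$. Then $r\leq|S|<d$. A simultaneous rotation of
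all the $\psi_j$ preserves everything in the construction, so we may assume
that $\psi_{ja}=0$ at $X$ for $j\in S$ and $a>r$. Put
$\beta=-\frac12(D_{vv}u)(X)$, and let $(b_{aa'})_{0\leq a,a'\leq d}$ be the
symmetric matrix of $B\circ\iota$.

We have $D_{vj}u=0$ for $j\notin S$. Hence \eqref{eq:chain} gives
$b_{dd}=-\beta$, $b_{ad}=0$ for $0\leq a\leq r$, and
\[
(T_vu)(X)=\sum_{a=1}^r(\partial_{va}^2u)(X)+(n-1-r)(D_{vv}u)(X).
\]
Lemma \ref{lem:trace} applies to $B\circ\iota$ on the subspace with
coordinates $0,1,\dots,r,d$. Therefore $\beta\geq0$, and
\begin{align*}
\tfrac12(\Lambda u)(X)
&=\eta B(e)+b_{00}-\sum_{a=1}^rb_{aa}+(n-1-r)\beta\\
&\geq\eta B(e)+(n-r)\beta .
\end{align*}
If $r\leq w$, the last term is nonnegative. Otherwise $r=|S|=w+1$, so the
vectors $\psi_j$, $j\in S$, are linearly independent. The gradient of $u$
vanishes at $X$, so $\sum_{j\in S}\psi_j(D_{vj}u)(X)=0$ by
\eqref{eq:chain}, and this forces $\beta=0$. In both cases
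$(\Lambda u)(X)>0$, which contradicts \eqref{eq:neg}.
\end{proof}

\subsection{Sharpness of the bound}
\begin{prop}\label{prop:sharp}
Let $w$ be an integer with $1\leq n<w<|I|$. There exist a stable $F\in P$,
an index $v$ with at most $w$ neighbours in $F$, and $\tau>0$, such that
$e^{\tau\Delta_v}F$ is not stable.
\end{prop}
\begin{proof}
Let $r=\lfloor n\rfloor+1\leq w$ and $\kappa=(n-r)/2$, so that
$-1<\kappa<0$. Label $r+1$ of the spins $0,1,\dots,r$, and take $v=0$. With
$\Phi=\phi_0+\dots+\phi_r$ and $M\in\mathbb N$, put
\[
F=\prod_{j=1}^r\big(|\Phi+\phi_j|^2\,|\Phi-\phi_j|^2\big)^M .
\]
This is stable by Lemma \ref{lem:easy}. Consider the point $p$ at which all
$s_j=0$, the vectors $\psi_1,\dots,\psi_r$ are real and orthonormal, and
$\Phi=0$. There $F(p)=1$.

For large integral $n$, the operator $e^{\tau\Delta_0}$ adds a Gaussian
vector to $\phi_0$ and averages. Let $z\in\R^r$ be the component of this
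vector along $\psi_1,\dots,\psi_r$, and $\rho$ the squared length of the
rest. Then $z$ has density proportional to $e^{-\|z\|^2/4\tau}$, and $\rho$
is independent of $z$ with moments $(4\tau)^m(\kappa)_m$. For
$-1<\kappa<0$, the functional on polynomials with these moments is
\[
R\longmapsto\frac{(4\tau)^{-\kappa}}{\Gamma(\kappa)}
\int_0^\infty\big(R(\rho)e^{-\rho/4\tau}-R(0)\big)\rho^{\kappa-1}d\rho ,
\]
where $\Gamma(\kappa)<0$ is a value of the gamma function. Take
$4\tau=1/(rM)$. By continuation, $(e^{\tau\Delta_0}F)(p)$ is a negative
multiple of
\begin{equation}\label{eq:int}
\int_{\R^r}\int_0^\infty\big(\Psi(z,\rho)^M-\Psi(z,0)^M\big)
\rho^{\kappa-1}d\rho\,dz ,
\end{equation}
where, with $\theta=\|z\|^2+\rho$,
\[
\Psi(z,\rho)=e^{-r\theta}\prod_{j=1}^r\big((1+\theta)^2-4z_j^2\big).
\]
We have $0\leq\Psi\leq((1+\theta)^2e^{-\theta})^r$, with equality on the
right only for $z=0$. So $\Psi$ attains its maximum only at $z=0$,
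$\rho=1$. Let $\gamma<\max\Psi$ be its supremum on $\rho\leq1/2$.

The part of \eqref{eq:int} with $\rho\leq1/2$ is $O(M\gamma^M)$, by the
mean value theorem and the rapid decay of $\partial_\rho\Psi$ in $z$. On
$\rho\geq1/2$ the term $\Psi(z,0)^M$ contributes $O(\gamma^M)$, while
$\Psi(z,\rho)^M$ contributes at least $c\gamma_1^M$ for some $c>0$ and
$\gamma_1>\gamma$. Hence $(e^{\tau\Delta_0}F)(p)<0$ for large $M$.

Fix such an $M$, and give the $s_j$ small positive values. We obtain a real
point $p'\in\Omega$ with $F(p')>0>(e^{\tau\Delta_0}F)(p')$. So
$e^{\tau'\Delta_0}F$ vanishes at $p'$ for some $\tau'\in(0,\tau)$, although
it is not the zero polynomial.
\end{proof}

\section{The $O(n)$ ferromagnet}
\subsection{Definition of the model}
We call a measure on $[0,\infty)$ \emph{admissible} if it is a positive
multiple of one of
\[
\delta_a\quad(a>0),\qquad
t^{n/2-1}e^{-\lambda t^2-bt}\,dt\quad(\lambda>0,\ b\in\R).
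\]
These describe a spin of fixed length and a $|\phi|^4$ field. The class is
closed under multiplication by $e^{ct}$, $c\in\R$.

Attach an admissible measure $\nu_j$ to each vertex of $G$. For a monomial
$M$ in the spins indexed by $V$, put
$\langle M\rangle_\nu=(\prod_jA_j^{\nu_j})M$, and extend this termwise to
power series. Let $J_{jl}\geq0$ be given on the edges of $G$, with
$J_{jl}=0$ on other pairs, and let $K_{jl}\geq0$ be given on all pairs of
distinct vertices. We define
\begin{equation}\label{eq:Z}
Z(h)=\Big\langle\exp\Big(\sum_{\{j,l\}}
\big(J_{jl}\,\phi_j\cdot\phi_l+K_{jl}s_js_l\big)
+\sum_jh_js_j\Big)\Big\rangle_\nu .
\end{equation}
By Lemma \ref{lem:av}(iv), the sum of the absolute values of the terms is
at most
\begin{equation}\label{eq:dom}
\int\exp\Big(\sum_{\{j,l\}}(J_{jl}+K_{jl})\sqrt{t_jt_l}
+\sum_j|h_j|\sqrt{t_j}\Big)\prod_jd\nu_j(t_j)<\infty .
\end{equation}
Thus $Z$ is entire, and $Z(0)>0$. For integral $n$ it is the usual
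partition function.

We use the following standard description of treewidth (see \cite{Bo}). To
\emph{eliminate} a vertex of a graph is to join all its neighbours to each
other and then delete it. One has $\operatorname{tw}(G)\leq w$ if and only
if the vertices can be eliminated in such an order that each has at most
$w$ neighbours when its turn comes.

\subsection{Averaging over one spin}
\begin{prop}\label{prop:one}
Let $F$ be stable, let $v$ have at most $w\leq n$ neighbours in $F$, and
let $\nu$ be admissible. Then $A_v^\nu F$ is stable. If it involves
$g_{jl}$ with $j\neq l$, then either $F$ involves $g_{jl}$, or both $j$ and
$l$ are neighbours of $v$ in $F$.
\end{prop}
\begin{proof}
The last assertion is read off from \eqref{eq:lap}. For the first, consider
a measure
\begin{equation}\label{eq:appr}
d\nu'=(a+t)^k\,t^{n/2-1}e^{-t/4\tau}dt,\qquad
a\geq0,\ k\in\mathbb N,\ \tau>0 .
\end{equation}
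By Lemma \ref{lem:av}, $A_v^{\nu'}F$ is a positive multiple of
$\epsilon_ve^{\tau\Delta_v}\big((a+|\phi_v|^2)^kF\big)$. Multiplication by
$a+|\phi_v|^2$ creates no new neighbours of $v$. So $A_v^{\nu'}F$ is
stable, by Lemma \ref{lem:easy} and Theorem \ref{thm:heat}. Its degree is
at most that of $F$. It remains to approximate the moments of $\nu$ by
those of multiples of the measures \eqref{eq:appr}.

The moments of the probability measure proportional to
$t^{k+n/2-1}e^{-kt/a}dt$ are $(a/k)^m(k+n/2)_m$. As $k\to\infty$ they tend
to $a^m$, the moments of $\delta_a$.

In the $|\phi|^4$ case put $a_k=(k/2\lambda)^{1/2}$. Then
\[
(1+t/a_k)^k\,e^{-kt/a_k}\longrightarrow e^{-\lambda t^2},
\]
and $k/a_k+b>0$ for large $k$. Since
$\theta-\log(1+\theta)\geq\theta^2/(2+2\theta)$ for $\theta\geq0$, the left
side is at most $\exp(-\lambda t^2/(1+t/a_{k_0}))$ for $k\geq k_0$. If
$\lambda a_{k_0}>|b|$, dominated convergence gives the convergence of all
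moments.
\end{proof}

\subsection{Zeros of the partition function}
\begin{thm}\label{thm:main}
Let $G$ be a finite graph and let $n\geq\max(1,\operatorname{tw}(G))$ be a
real number. For all admissible measures $\nu_j$ and all couplings
$J_{jl},K_{jl}\geq0$ as above, the function \eqref{eq:Z} satisfies
\[
Z(h)\neq0\qquad\text{whenever }\re h_j>0\text{ for all }j\in V .
\]
\end{thm}
\begin{proof}
Put $d\nu_j'=\exp(-\frac t2\sum_lJ_{jl})\,d\nu_j$. These measures are
admissible, and Lemma \ref{lem:av}(ii) gives
\[
Z(h)=\Big\langle\exp\Big(\sum_{\{j,l\}}
\big(\tfrac12J_{jl}|\phi_j+\phi_l|^2+K_{jl}s_js_l\big)
+\sum_jh_js_j\Big)\Big\rangle_{\nu'} .
\]
This series is again absolutely convergent, by Lemma \ref{lem:av}(iv). For
$M\in\mathbb N$ let
\begin{gather*}
W_M=\prod_{\{j,l\}}\Big(1+\frac{J_{jl}}{2M}|\phi_j+\phi_l|^2\Big)^M
\Big(1+\frac{K_{jl}}Ms_js_l\Big)^M,\\
Z_M(h)=\Big\langle W_M\prod_j\Big(1+\frac{h_js_j}M\Big)^M\Big\rangle_{\nu'} .
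\end{gather*}
The Taylor coefficients of $(1+\theta/M)^M$ are nonnegative, and increase
to those of $e^\theta$. Hence $Z_M\to Z$ locally uniformly.

Now take $I=V\sqcup V'$, where $V'$ contains one further index $j'$ for
each $j\in V$. The polynomial
\[
F=W_M\prod_{j\in V}(s_j+s_{j'})^M
\]
is stable by Lemma \ref{lem:easy}. It involves $g_{jl}$ with $j\neq l$ only
when $\{j,l\}$ is an edge of $G$.

Apply the operators $A_v^{\nu'_v}$, $v\in V$, in an elimination order which
realizes the treewidth. By Proposition \ref{prop:one} and induction, at
each stage the polynomial is stable, and any two neighbours in it are
adjacent in the current graph. In particular the next vertex has at most
$\operatorname{tw}(G)\leq n$ neighbours. We end with a stable polynomial in
the variables $s_{j'}$ alone.

Its value at $s_{j'}=M/h_j$ is $Z_M(h)\prod_j(M/h_j)^M$. The map
$h_j\mapsto M/h_j$ preserves the right half-plane. So, on the product of
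right half-planes, $Z_M$ either has no zero or vanishes identically. Since
$Z(0)>0$, Hurwitz's theorem completes the proof.
\end{proof}

As in the scalar case \cite{N2}, this determines the signs of the cumulants
of the magnetization.

\begin{cor}
Under the hypotheses of Theorem \ref{thm:main}, let $c\in(0,\infty)^V$.
There are real numbers $\theta_k>0$ such that
\[
Z(zc)=Z(0)\prod_k\big(1+z^2/\theta_k^2\big),\qquad z\in\C .
\]
In particular $(-1)^{m-1}\partial_z^{2m}\log Z(zc)|_{z=0}\geq0$ for all
$m\geq1$.
\end{cor}
\begin{proof}
The function $z\mapsto Z(zc)$ is even, because monomials of odd degree have
average zero. By the theorem its zeros are purely imaginary. By
\eqref{eq:dom} its order is at most $4/3$. Hadamard's theorem gives the
product, and expanding its logarithm gives the signs.
\end{proof}

The treewidth enters the proof only through the number of neighbours in
Theorem \ref{thm:heat}. The zero found in Proposition \ref{prop:sharp}
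occurs at a point where the transverse vectors span a space of dimension
larger than $n$. It limits the method, but it is not a zero of a partition
function \eqref{eq:Z}. The following therefore remains open.

\begin{qu}
Let $n>1$ be non-integral. Does the $O(n)$ ferromagnet have the Lee--Yang
property on graphs of treewidth larger than $n$?
\end{qu}

\end{document}
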